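\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\title{The dimension spectrum of $SU_q(2)$\\ by separation of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Disk}{\mathcal{A}(D^2_q)}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ox}{\otimes}
\newcommand{\half}{\tfrac12}
\newcommand{\sesq}{\tfrac32}
\newcommand{\up}{{\mathord{\uparrow}}}
\newcommand{\dn}{{\mathord{\downarrow}}}
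\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\ind}{Index}
\newcommand{\barint}[2]{{\setbox0=\hbox{$#1\int$}%
  \vcenter{\hbox to\wd0{\hss$#2-$\hss}}\kern-\wd0}}
\newcommand{\ncint}{\mathchoice{\barint\displaystyle\textstyle}%
  {\barint\textstyle\scriptstyle}{}{}\!\int}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of van Suijlekom, D\c{a}browski,
Landi, Sitarz and V\'arilly on the dimension spectrum and the residues
of the isospectral geometry of quantum $SU(2)$. Between eigenspaces of
the Dirac operator, the generators act exactly as tensor products of two
$q$-oscillator operators. Traces therefore split into products of
geometric sums, and neither an approximate representation nor a calculus
modulo smoothing operators is needed.
\end{abstract}

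\textit{Key words and phrases}: Spectral triple, dimension spectrum,
quantum $SU(2)$, $q$-oscillator.

\textit{Mathematics Subject Classification:}
Primary 58B34; Secondary 17B37.

\section{Introduction}

The quantum group $SU_q(2)$ is one of the few noncommutative spaces on
which all the residues in the Connes--Moscovici index formula \cite{CM}
are known. Connes \cite{ConnesSUq} computed them for the spectral triple
of Chakraborty and Pal \cite{CP}. For the isospectral triple of
\cite{DLSSV}, this was done by van Suijlekom, D\c{a}browski, Landi,
Sitarz and V\'arilly \cite[Theorem~4.1]{SDLSV}: the dimension spectrum
is simple and equals $\{1,2,3\}$, and the residues are sums of tensor
products of functionals on two quantum disks.

Their proof, modelled on that of Connes, replaces each operator twice
before taking its trace. First, the spin representation is shown to
agree with an approximate representation modulo smoothing operators.
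Second, the spinors are embedded in
$\ell^2(\N)\ox\ell^2(\N)\ox\ell^2(\Z)\ox\C^2$, and each operator is
identified, again modulo smoothing operators, with the compression of
its symbol. The later accounts \cite{Dab,ILS} follow or quote this
argument. Two other methods are available for the related triples on
the $L^2$-spaces of odd quantum spheres. Pal and Sundar \cite{PS} pass
through a torus-equivariant triple and the case $q=0$, while Chakraborty
and Sundar \cite{CS} use heat expansions and quantum double suspension.
To reach the spin representation from there, one needs a further
comparison such as that of \cite{CPDirac}.

In this paper we dispense with both replacements and take the trace of
the operator itself. Each eigenspace of $D$ is a tensor product of two
homogeneous subspaces of a Fock space, and each block of a generator is
\emph{exactly} a scalar times a tensor product of creation or
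annihilation operators. Regularity and the symbol map can be read off
from this. The trace of a product of blocks is then a product of two
sums in one variable. The only comparison left concerns such a sum, and
it comes down to the identity $q^xq^{m-x}=q^m$
(Lemma~\ref{lm:trace}).

The ingredients have a history. The product form of the coefficients is
an instance of the Wigner--Eckart theorem, and is visible in the
Clebsch--Gordan formulas of \cite{DLSSV}. The oscillator model for the
representations of quantum $SU(2)$ is due to Biedenharn and Macfarlane
\cite{Bied,Mac}, and our creation operators are, up to normalization,
those of Pusz and Woronowicz \cite{PW}. From \cite{ConnesSUq,SDLSV} we
keep the functionals on the disks, the recovery of a symbol as a limit,
and the final summation over eigenvalues. Our contribution is to use
the exact factorization in place of the approximation steps. No result
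of those two papers is assumed.

The proof occupies Sections~\ref{sec:geom}--\ref{sec:dim}. Like the
theorem, it concerns the polynomial algebra $\A(SU_q(2))$. As an
application, Section~\ref{sec:index} recovers the local index formula
of \cite{SDLSV} without the Connes--Moscovici theorem.

\section{The isospectral geometry in oscillator form}
\label{sec:geom}

We start from the data of \cite{DLSSV}, in the conventions of
\cite{SDLSV}. Fix $0<q<1$ and put $[k]:=(q^{-k}-q^k)/(q^{-1}-q)$. The
unital $*$-algebra $\A=\A(SU_q(2))$ has generators $a,b$ and relations
$$
ba=qab,\quad b^*a=qab^*,\quad bb^*=b^*b,\quad
a^*a+q^2b^*b=1,\quad aa^*+bb^*=1.
$$
Write $t^\pm:=t\pm\half$. The space $\H$ has an orthonormal basis of
vectors $\ket{j\mu n\up}$ and $\ket{j\mu n\dn}$, with
$2j\in\N=\{0,1,\dots\}$ and $\mu=-j,\dots,j$. Here $n=-j^+,\dots,j^+$
for spin $\up$, while $j>0$ and $n=-j^-,\dots,j^-$ for spin $\dn$. The
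Dirac operator $D$ multiplies these vectors by $2j+\sesq$ and
$-2j-\half$, respectively. Let $F$ be its sign, and put
$P^\up:=\half(1+F)$, $P^\dn:=\half(1-F)$.

The algebra acts by $a=a_++a_-$ and $b=b_++b_-$, where $a_\pm$ changes
$(j,\mu,n)$ to $(j^\pm,\mu^+,n^+)$ and $b_\pm$ changes it to
$(j^\pm,\mu^+,n^-)$. The coefficients are $q^{(\mu+n-1/2)/2}$ times the
entries of the following matrices, whose columns correspond to the
initial spin and whose rows correspond to the final spin:
\begin{equation}
\begin{aligned}
a_+&:\quad [j+\mu+1]^{1/2}\begin{pmatrix}
 q^{-j-1/2}\frac{[j+n+3/2]^{1/2}}{[2j+2]}&0\\[6pt]
 q^{1/2}\frac{[j-n+1/2]^{1/2}}{[2j+1][2j+2]}&
 q^{-j}\frac{[j+n+1/2]^{1/2}}{[2j+1]}\end{pmatrix},\\
a_-&:\quad [j-\mu]^{1/2}\begin{pmatrix}
 q^{j+1}\frac{[j-n+1/2]^{1/2}}{[2j+1]}&
 -q^{1/2}\frac{[j+n+1/2]^{1/2}}{[2j][2j+1]}\\[6pt]
 0&q^{j+1/2}\frac{[j-n-1/2]^{1/2}}{[2j]}\end{pmatrix},\\
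b_+&:\quad [j+\mu+1]^{1/2}\begin{pmatrix}
 \frac{[j-n+3/2]^{1/2}}{[2j+2]}&0\\[6pt]
 -q^{-j-1}\frac{[j+n+1/2]^{1/2}}{[2j+1][2j+2]}&
 q^{-1/2}\frac{[j-n+1/2]^{1/2}}{[2j+1]}\end{pmatrix},\\
b_-&:\quad [j-\mu]^{1/2}\begin{pmatrix}
 -q^{-1/2}\frac{[j+n+1/2]^{1/2}}{[2j+1]}&
 -q^{j}\frac{[j-n+1/2]^{1/2}}{[2j][2j+1]}\\[6pt]
 0&-\frac{[j+n-1/2]^{1/2}}{[2j]}\end{pmatrix}.
\end{aligned}
\label{eq:spin}
\end{equation}
Let $\tilde a_\pm,\tilde b_\pm$ be the spin-preserving parts of
$a_\pm,b_\pm$, and let $\tilde a_0,\tilde b_0$ be the spin-reversing
parts of $a,b$. Thus $a=\tilde a_++\tilde a_0+\tilde a_-$, and likewise
for $b$.

To separate the variables, put $s_k:=\sqrt{1-q^{2k}}$ and define
operators on $\ell^2(\N)$ by
$$
\alpha\,\eps_x:=s_{x+1}\,\eps_{x+1},\qquad \beta\,\eps_x:=q^x\,\eps_x.
$$
The Fock space $\ell^2(\N)\ox\ell^2(\N)$ is the direct sum of the spaces
$V_m$ spanned by the $\eps_x\ox\eps_{x'}$ with $x+x'=m$. The creation
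operators
$$
A:=\alpha\ox1,\qquad B:=\beta\ox\alpha
$$
take $V_m$ into $V_{m+1}$. We give them degree $1$, and their adjoints
degree $-1$.

Identify each basis vector of $\H$ with
$(\eps_x\ox\eps_{x'})\ox(\eps_y\ox\eps_{y'})$, where
$$
x=j+\mu,\qquad x'=j-\mu,\qquad y=j^\pm+n,\qquad y'=j^\pm-n,
$$
with the upper sign for spin $\up$. Set $N=2j$ for spin $\up$ and
$N=2j-1$ for spin $\dn$. The eigenspaces of $D$ become
$$
\H_N^\up=V_N\ox V_{N+1},\qquad \H_N^\dn=V_{N+1}\ox V_N\qquad(N\in\N),
$$
with eigenvalues $\la_N:=N+\sesq$ and $-\la_N$. We write
$\H_N:=\H_N^\up\oplus\H_N^\dn$, and $\H_N:=0$ for $N<0$.

\begin{prop}
\label{pr:factor}
On both summands of $\H_N$,
\begin{equation}
\begin{aligned}
\tilde a_+&=s_{N+2}^{-2}\,A\ox A,&\qquad
\tilde a_-&=q\,s_{N+1}^{-2}\,B^*\ox B^*,\\
\tilde b_+&=s_{N+2}^{-2}\,A\ox B,&
\tilde b_-&=-s_{N+1}^{-2}\,B^*\ox A^*.
\end{aligned}
\label{eq:factor}
\end{equation}
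Moreover, with $\kappa_N:=q^Ns_1^2\,s_{N+1}^{-2}s_{N+2}^{-2}$, on
$\H_N^\up\oplus\H_N^\dn$ we have
\begin{equation}
\tilde a_0=q\kappa_N\begin{pmatrix}0&-B^*\ox A\\ A\ox B^*&0\end{pmatrix},
\qquad
\tilde b_0=-\kappa_N\begin{pmatrix}0&qB^*\ox B\\ A\ox A^*&0\end{pmatrix}.
\label{eq:flip}
\end{equation}
\end{prop}

\begin{proof}
Substitute $[k]=q^{1-k}s_k^2/s_1^2$ in \eqref{eq:spin}. The common
prefactor is $q^{(x+y-N-1)/2}$ for either initial spin, and the
coefficients become
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
&\text{both diagonal entries}&\text{off-diagonal entry}\\ \hline
a_+&s_{N+2}^{-2}\,s_{x+1}\,s_{y+1}&q\kappa_N\,s_{x+1}\,q^ys_{y'}\\
a_-&q\,s_{N+1}^{-2}\,q^xs_{x'}\,q^ys_{y'}&-q\kappa_N\,q^xs_{x'}\,s_{y+1}\\
b_+&s_{N+2}^{-2}\,s_{x+1}\,q^ys_{y'+1}&-\kappa_N\,s_{x+1}\,s_y\\
b_-&-s_{N+1}^{-2}\,q^xs_{x'}\,s_y&-q\kappa_N\,q^xs_{x'}\,q^ys_{y'+1}
\end{array}
$$
For instance, in the first column of $a_+$ we have $2j=N$ and
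$y'=N+1-y$, so the two exponents of $q$ are
\begin{align*}
\half\bigl((x+y-N-1)-x-(N+1)-y\bigr)+(N+1)&=0,\\
\half\bigl((x+y-N-1)-x+1+(1-y')\bigr)+(2N+1)&=N+1+y.
\end{align*}
Now $A,A^*$ change $x$ by $1,-1$ with weights $s_{x+1},s_x$, while
$B,B^*$ change $x'$ by $1,-1$ with weights $q^xs_{x'+1},q^xs_{x'}$. The
same holds for $y,y'$ in the second factor. These are the weights in the
table, and the changes of labels are those prescribed for
$a_\pm,b_\pm$.
\end{proof}

An operator on $\H$ has \emph{degree} $d$ if it maps every $\H_N$ into
$\H_{N+d}$. We call $\tilde a_\pm$, $\tilde b_\pm$, $F$ and their
adjoints \emph{principal letters}, and we call $\tilde a_0$,
$\tilde b_0$, $D\tilde a_0$, $D\tilde b_0$ and their adjoints
\emph{small letters}. By Proposition~\ref{pr:factor}, every letter is
bounded and has degree $0$ or $\pm1$. A \emph{word} is a product of
letters. It is small if it contains a small letter, and principal
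otherwise. The words span a unital $*$-algebra $\CC$.

Let $\bullet$ stand for either spin. Multiplying the formulas
\eqref{eq:factor} and their adjoints, we see that a principal word $W$
of degree $d$ acts on $\H_N^\bullet$, for large $N$, as
\begin{equation}
W=c_N\,w_1\ox w_2,\qquad c_N=c+O(q^N).
\label{eq:word}
\end{equation}
Here $w_1,w_2$ are fixed monomials of degree $d$ in $A,B,A^*,B^*$, and
the scalars $c_N,c$ depend on the spin only through the signs
contributed by $F$. By \eqref{eq:flip}, a small word satisfies
\begin{equation}
\bigl\|W|_{\H_N}\bigr\|=O(Nq^N).
\label{eq:small}
\end{equation}

Let $\delta(T):=[|D|,T]$. Denote by $\B$ the algebra generated by all
$\delta^k(\A)$, $k\ge0$, and by $\Psi^0(\A)$ the algebra generated by
these and all $\delta^k([D,\A])$. A bounded operator $T$ of degree $d$
preserves $\Dom|D|$ and satisfies $\delta(T)=dT$. Hence
$\delta(\CC)\subset\CC$. Since
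$$
[D,a]=F(\tilde a_+-\tilde a_-)+2D\tilde a_0,
$$
and likewise for $b$, the algebra $\CC$ contains $\A$ and $[D,\A]$. So
\emph{the triple is regular, and $\Psi^0(\A)\subset\CC$}. Also
$\tilde a_\pm=\half(\delta^2\pm\delta)(a)$, and likewise for $b$, so
$\B$ is the $*$-algebra generated by
$\tilde a_\pm,\tilde b_\pm,\tilde a_0,\tilde b_0$.

\section{The quantum disk and the symbol map}
\label{sec:symbol}

Let $\Disk$ be the unital $*$-algebra generated by $\alpha$ and $\beta$.
The two disk algebras $\A(D^2_{q\pm})$ of \cite{SDLSV} are the images of
$\A$ under $r_\pm(a)=\alpha$, $r_\pm(b)=\pm\beta$, so both are
identified with $\Disk$. Modulo compact operators, $\alpha$ is the
unilateral shift and $\beta$ is zero. This gives the Toeplitz symbol, a
$*$-homomorphism
$$
\sigma:\Disk\to\A(\Sf^1)=\C[u,u^{-1}],\qquad
\sigma(\alpha)=u,\quad\sigma(\beta)=0.
$$
With $\Tr_Nf:=\sum_{x=0}^N\langle\eps_x,f\eps_x\rangle$, the functionals
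that enter the theorem are
\begin{gather*}
\tau_1(f):=\frac1{2\pi}\int_{\Sf^1}\sigma(f),\\
\tau_0^\up(f):=\lim_{N\to\infty}\bigl(\Tr_Nf-(N+\sesq)\tau_1(f)\bigr),
\qquad
\tau_0^\dn(f):=\lim_{N\to\infty}\bigl(\Tr_Nf-(N+\half)\tau_1(f)\bigr).
\end{gather*}

\begin{lem}
\label{lm:disk}
For $f\in\Disk$ we have
$\langle\eps_x,f\eps_x\rangle=\tau_1(f)+O(q^x)$. Hence the above limits
exist, and
\begin{equation}
\Tr_Nf=(\la_N\tau_1+\tau_0^\up)(f)+O(q^N),\qquad
\Tr_{N+1}f=(\la_N\tau_1+\tau_0^\dn)(f)+O(q^N).
\label{eq:disk}
\end{equation}
\end{lem}

\begin{proof}
The relations $\beta=\beta^*$, $\beta\alpha=q\alpha\beta$,
$\alpha^*\alpha=1-q^2\beta^2$ and $\alpha\alpha^*=1-\beta^2$ show that
the elements $\alpha^i\beta^k$ and $\alpha^{*i}\beta^k$ span $\Disk$.
For $i>0$, the diagonal entries and $\tau_1$ vanish. The diagonal
entries of $\beta^k$ are $q^{kx}$, and $\tau_1(\beta^k)$ is $1$ for
$k=0$ and $0$ otherwise. Summing over $x$ gives \eqref{eq:disk}.
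\end{proof}

A monomial $w$ in $A,B,A^*,B^*$ is itself an elementary tensor,
$$
w=\bar w\ox\hat w\in\Disk\ox\Disk,
$$
where $\bar w$ comes from the substitution $A\mapsto\alpha$,
$B\mapsto\beta$, and $\hat w$ from $A\mapsto1$, $B\mapsto\alpha$. The
symbol map discards the factor $\hat w$.

\begin{prop}
\label{pr:symbol}
There are $*$-homomorphisms
$\rho^\up,\rho^\dn:\CC\to\Disk\ox\Disk\ox\A(\Sf^1)$ that vanish on the
small letters, send $F$ to $1$ and $-1$ respectively, and satisfy
\begin{align*}
\rho^\bullet(\tilde a_+)&=\alpha\ox\alpha\ox u,&
\rho^\bullet(\tilde a_-)&=q\,\beta\ox\beta\ox u^{-1},\\
\rho^\bullet(\tilde b_+)&=\alpha\ox\beta\ox u,&
\rho^\bullet(\tilde b_-)&=-\beta\ox\alpha^*\ox u^{-1}.
\end{align*}
\end{prop}

\begin{proof}
These rules assign $c\,\bar w_1\ox\bar w_2\ox u^d$ to the word
\eqref{eq:word}, and $0$ to a small word. They respect products and
adjoints. It remains to see that the value on a linear combination $T$
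of words depends only on the operator $T$. Since the decomposition by
degrees is unique, we may suppose that all the words have degree $d$.

Let $\Pi$ erase the labels $x',y'$. It maps each $\H_N^\bullet$
isometrically into $\ell^2(\N)\ox\ell^2(\N)$. Fix $x,y$, and for large
$N$ let $v_N\in\H_N^\bullet$ be the basis vector with these labels. As
$N\to\infty$ we have $x',y'\to\infty$, so the weights of the shifts
$\hat w_1,\hat w_2$ tend to $1$. Thus
$\Pi Wv_N\to c\,\bar w_1\eps_x\ox\bar w_2\eps_y$ for a principal word,
while $\Pi Wv_N\to0$ for a small one. The limits of $\Pi Tv_N$ therefore
determine the value assigned to $T$.
\end{proof}

On $\B$ the two homomorphisms agree. Since $r_\pm(b)=\pm\beta$, their
common restriction $\rho$ is the symbol map of
\cite[Proposition~3.1]{SDLSV}, whose range is the cosphere bundle
algebra. We write $\rho^\bullet(T)^0\in\Disk\ox\Disk$ for the
coefficient of $u^0$ in $\rho^\bullet(T)$. For $T\in\B$, this is the
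element denoted there by $r\rho(T)^0$.

\section{The dimension spectrum}
\label{sec:dim}

The dimension spectrum is the set of poles of the meromorphic
continuations of the functions $\Tr(T|D|^{-z})$, for $T\in\Psi^0(\A)$.
It is called simple when all these poles are simple. As usual,
$$
\ncint T:=\Res_{z=0}\Tr(T|D|^{-z}).
$$
In view of \eqref{eq:word}, the traces we need are traces on a single
space $V_m$.

\begin{lem}
\label{lm:trace}
If $w$ is a monomial of degree $0$ in $A,B,A^*,B^*$, then
$$
\Tr(w|_{V_m})=\Tr_m\bar w+O(mq^m).
$$
\end{lem}

\begin{proof}
The difference of the two traces is
$$
\sum_{x+x'=m}\langle\eps_x,\bar w\eps_x\rangle\,
\bigl(\langle\eps_{x'},\hat w\eps_{x'}\rangle-1\bigr).
$$
The first factor vanishes unless $A$ and $A^*$ occur equally often in
$w$. In that case $B$ and $B^*$ also occur equally often. If they do not
occur at all, the second factor vanishes. If they do occur, then
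$\sigma(\bar w)=0$ and $\sigma(\hat w)=1$, so by Lemma~\ref{lm:disk}
each of the $m+1$ terms is $O(q^xq^{x'})=O(q^m)$.
\end{proof}

\begin{thm}
\label{th:main}
The spectral triple $(\A(SU_q(2)),\H,D)$ has simple dimension spectrum,
equal to $\{1,2,3\}$. For every $T\in\CC$, and so for every
$T\in\Psi^0(\A)$,
\begin{equation}
\begin{aligned}
\ncint P^\up T|D|^{-3}&=(\tau_1\ox\tau_1)\bigl(\rho^\up(T)^0\bigr),\\
\ncint P^\up T|D|^{-2}&=(\tau_1\ox\tau_0^\dn+\tau_0^\up\ox\tau_1)
 \bigl(\rho^\up(T)^0\bigr),\\
\ncint P^\up T|D|^{-1}&=(\tau_0^\up\ox\tau_0^\dn)\bigl(\rho^\up(T)^0\bigr),
\end{aligned}
\label{eq:res-up}
\end{equation}
and the same formulas hold with all arrows reversed. In particular, if
$\rho^\up(T)=\rho^\dn(T)=:\rho(T)$, as is the case for all $T\in\B$,
then
\begin{equation}
\begin{aligned}
\ncint T|D|^{-3}&=2(\tau_1\ox\tau_1)\bigl(\rho(T)^0\bigr),\\
\ncint T|D|^{-2}&=\bigl(\tau_1\ox(\tau_0^\up+\tau_0^\dn)
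 +(\tau_0^\up+\tau_0^\dn)\ox\tau_1\bigr)\bigl(\rho(T)^0\bigr),\\
\ncint T|D|^{-1}&=(\tau_0^\up\ox\tau_0^\dn+\tau_0^\dn\ox\tau_0^\up)
 \bigl(\rho(T)^0\bigr).
\end{aligned}
\label{eq:res}
\end{equation}
\end{thm}

\begin{proof}
Let $E_N^\bullet$ be the projector onto $\H_N^\bullet$. We claim that
\begin{equation}
\Tr(E_N^\up T)
=\bigl((\la_N\tau_1+\tau_0^\up)\ox(\la_N\tau_1+\tau_0^\dn)\bigr)
\bigl(\rho^\up(T)^0\bigr)+O(N^3q^N).
\label{eq:shell}
\end{equation}
By linearity we may take $T$ to be a word. If its degree is not zero,
both the trace and $\rho^\up(T)^0$ vanish. If it is small, then
$\rho^\up(T)=0$, and \eqref{eq:shell} follows from \eqref{eq:small} and
$\dim\H_N^\up=(N+1)(N+2)$. If it is principal of degree zero, then
\eqref{eq:word} and Lemma~\ref{lm:trace} give
$$
\Tr(E_N^\up T)=c_N\Tr(w_1|_{V_N})\Tr(w_2|_{V_{N+1}})
=c\,(\Tr_N\bar w_1)(\Tr_{N+1}\bar w_2)+O(N^2q^N),
$$
because each factor is $O(N)$. By \eqref{eq:disk}, this proves the
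claim.

The main term of \eqref{eq:shell} is $R_3\la_N^2+R_2\la_N+R_1$, where
$R_3,R_2,R_1$ are the right hand sides of \eqref{eq:res-up}. Multiply by
$\la_N^{-z}$ and sum over $N$. For $\Re z>3$ we get
$$
\Tr(P^\up T|D|^{-z})=R_3\,\zeta(z-2,\sesq)+R_2\,\zeta(z-1,\sesq)
+R_1\,\zeta(z,\sesq)+h(z),
$$
where $h$ is entire because the error decays exponentially. The Hurwitz
function $\zeta(z,\sesq)=\sum_N\la_N^{-z}$ continues meromorphically to
$\C$, with a single pole at $z=1$, which is simple and has residue $1$.
So there are at most simple poles at $1,2,3$ and no others, and
\eqref{eq:res-up} holds. For spin $\dn$, the spaces $V_N$ and $V_{N+1}$
change places, which reverses the arrows. Adding the two cases gives the
continuation of $\Tr(T|D|^{-z})$ and \eqref{eq:res}.

Finally, all three poles occur. We have $\tau_0^\up(1)=-\half$,
$\tau_0^\dn(1)=\half$ and $\tau_0^\bullet(\beta^2)=(1-q^2)^{-1}$, while
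$\rho(\tilde b_+^*\tilde b_+)^0=\alpha^*\alpha\ox\beta^2$. Therefore
\[
\ncint|D|^{-3}=2,\qquad
\ncint\tilde b_+^*\tilde b_+|D|^{-2}=\frac2{1-q^2},\qquad
\ncint|D|^{-1}=-\frac12. \qedhere
\]
\end{proof}

\begin{rem}
Formulas \eqref{eq:res} and \eqref{eq:res-up} are those of Theorem~4.1
and equation (4.3) of \cite{SDLSV}. They are stated there for
$T\in\Psi^0(\A)$, although $\rho$ is defined only on $\B$; see also the
remark after \cite[Theorem~3.4]{ILS}. On $\Psi^0(\A)$ one needs a symbol
for each spin. For example, $F\tilde a_+=\half(\delta^2+\delta)([D,a])$,
so $P^\up\tilde a_+^*\tilde a_+$ lies in $\Psi^0(\A)$, and it is
annihilated by $\rho^\dn$ but not by $\rho^\up$. The sum of
\eqref{eq:res-up} and its reversed version gives the residues for every
element of $\Psi^0(\A)$.
\end{rem}

\section{Local index formula and the pairing with $K_1$}
\label{sec:index}

Put $P:=P^\up$. Since $F$ commutes with the principal letters, $[F,T]$
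is a combination of small words for every $T\in\B$, and so is trace
class. For $S,T\in\B$, consider the cochains of
\cite[Section~5]{SDLSV}:
\begin{gather*}
\chi_1(S,T):=\Tr(S[F,T]),\qquad
\eta(T):=2\Tr(PT|D|^{-z})\big|_{z=0},\\
\psi_1(S,T):=2\ncint S\,\delta(T)P|D|^{-1}-\ncint S\,\delta^2(T)P|D|^{-2}
+\frac23\ncint S\,\delta^3(T)P|D|^{-3}.
\end{gather*}
The next statement is equation (5.4) of that paper. We prove it by the
familiar computation of a regularized trace of a commutator, which is
used to compare the Schwinger and Radul cocycles in \cite{Mick,CDMP}.

\begin{prop}
For $S,T\in\B$ we have $\chi_1(S,T)=\psi_1(S,T)-\eta([S,T])$. Thus the
Chern character $\chi_1$ differs from the local cochain $\psi_1$ by the
coboundary of $\eta$.
\end{prop}

\begin{proof}
We may take $S$ and $T$ homogeneous, and all terms vanish unless their
degrees are opposite, say $-d$ and $d$. With $E_N:=E_N^\up+E_N^\dn$, put
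$t_N:=\Tr(E_NSTP)$ and $h_N:=\Tr(E_NS[P,T])$. Cyclicity gives
$\Tr(E_{N+d}PTS)=t_N+h_N$. Hence, for $\Re z>3$,
$$
\Tr(P[S,T]\,|D|^{-z})
=\sum_Nt_N\bigl(\la_N^{-z}-(\la_N+d)^{-z}\bigr)-\sum_Nh_N(\la_N+d)^{-z}.
$$
The sums run over $N\ge\max(0,-d)$, since $t_N=h_N=0$ otherwise. The
second sum is entire by \eqref{eq:small}, with value $\half\chi_1(S,T)$
at $z=0$. In the first sum, insert
$$
\la^{-z}-(\la+d)^{-z}=-\sum_{k=1}^3\binom{-z}{k}d^k\la^{-z-k}
+z\,O(\la^{-\Re z-4}),
$$
which holds locally uniformly in $z$. As $t_N=O(N^2)$, the remainder
contributes a function that is holomorphic for $\Re z>-1$ and vanishes
at $0$. Since $-\binom{-z}k=(-1)^{k-1}z/k+O(z^2)$,
Theorem~\ref{th:main} shows that the value of the first sum at $z=0$ is
\[
\sum_{k=1}^3\frac{(-1)^{k-1}d^k}{k}\ncint STP|D|^{-k}
=\half\psi_1(S,T). \qedhere
\]
\end{proof}

If $U$ is a unitary with $[F,U]$ trace class, then
$\ind(PUP)=-\half\Tr(U^*[F,U])$; see \cite[IV.1.$\gamma$]{Book}. For a
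unitary matrix over $\A$ we have $\sum_{i,l}[(U_{il})^*,U_{il}]=0$, so
$\eta$ drops out and
$$
\ind(PUP)=-\frac12\sum_{i,l}\psi_1\bigl((U_{il})^*,U_{il}\bigr).
$$
For the generator of $K_1$,
$U=\left(\begin{smallmatrix}a&b\\-qb^*&a^*\end{smallmatrix}\right)$,
Proposition~\ref{pr:symbol} gives
$$
\rho(U)=\begin{pmatrix}\alpha\ox\alpha&\alpha\ox\beta\\
q\beta\ox\alpha&q\beta\ox\beta\end{pmatrix}\ox u
+\begin{pmatrix}q\beta\ox\beta&-\beta\ox\alpha^*\\
-q\alpha^*\ox\beta&\alpha^*\ox\alpha^*\end{pmatrix}\ox u^{-1}.
$$
The operators $T_k:=\sum_{i,l}(U_{il})^*\delta^k(U_{il})$ therefore
satisfy
$$
\rho(T_k)^0=1\ox\bigl(1+(1-q^2)\beta^2\bigr)
+(-1)^k\,1\ox\bigl(1-(1-q^2)\beta^2\bigr).
$$
By \eqref{eq:res-up}, the residues $\ncint T_kP|D|^{-k}$ for $k=1,2,3$
are $-1,0,0$. Hence $\ind(PUP)=1$, in agreement with
\cite[Section~6]{SDLSV}.

\end{document}
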